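\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\begin{document}
\title{\bf A short proof that longest paths between two vertices
in cubic graphs have bound vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vertex of a path $P$ is $P$-bound if it has no neighbor outside $P$.
Extending a theorem of Thomassen on chords of longest cycles, Li and Liu
showed that in a $2$-connected cubic graph, every longest path $P$ between
two given vertices has an internal $P$-bound vertex. We give a short,
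self-contained proof based on two elementary parity counts. It needs neither
the cycle-plus-triangles theorem nor Thomassen's theorem on cycles through a
matching. The same argument yields two internal $P$-bound vertices, which is
best possible. Hence Zhan's conjecture on bound vertices holds for all cubic
graphs, and every longest cycle of a $2$-connected cubic graph has at least
two chords.
\end{abstract}

\section{Introduction}

Our graphs are finite and have no loops or parallel edges. We write $d_G(v)$
for the degree of $v$ in $G$, and $[k]$ for $\{1,\ldots,k\}$. A path $P$ from
$x$ to $y$ is an \emph{$(x,y)$-path}, and the members of
$P^*=V(P)\setminus\{x,y\}$ are its \emph{internal} vertices. Its subpath from
$u$ to $v$ is $P[u,v]$. A set of vertices is \emph{independent in $P$} if no
two of them are consecutive on $P$. A \emph{chord} of a path or cycle is an
edge that joins two of its vertices but does not belong to it.

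The background to this paper is a problem raised by Thomassen in 1976.

\begin{conjecture}[Thomassen \cite{Thomassen1989}]\label{conj:chord}
In a $3$-connected graph, no longest cycle is chordless.
\end{conjecture}

The conjecture is open. Thomassen settled the cubic case
\cite{Thomassen1997}, and later showed that $2$-connectivity is enough in that
case \cite{Thomassen2018}.

Call a vertex of a path $P$ in $G$ \emph{$P$-bound} if it has no neighbor in
$G-V(P)$. Zhan suggested the following strengthening of
Conjecture~\ref{conj:chord}.

\begin{conjecture}[Zhan \cite{Zhan2024}]\label{conj:zhan}
For $k\ge2$ and distinct vertices $x,y$ of a $k$-connected graph, every
longest $(x,y)$-path $P$ has at least $k-1$ internal $P$-bound vertices.
\end{conjecture}

Du and Zhan \cite{DuZhan2026} have recently disproved the case $k=2$. For
cubic graphs, however, that case is true.

\begin{theorem}[Li and Liu \cite{LiLiu2024}]\label{thm:liliu}
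For distinct vertices $x,y$ of a $2$-connected cubic graph, every longest
$(x,y)$-path $P$ has an internal $P$-bound vertex.
\end{theorem}

By a separate argument, Li and Liu found two such vertices when the graph is
$3$-connected and $x,y$ are adjacent. Wu and Zhang \cite{WuZhang2025} extended
Theorem~\ref{thm:liliu} in another direction, to paths that are longest
subject to containing a third given vertex. Both proofs of
Theorem~\ref{thm:liliu} follow \cite{Thomassen2018}. They combine a lollipop
argument with two quoted results: the cycle-plus-triangles theorem of
Fleischner and Stiebitz \cite{FS1992}, and a theorem of Thomassen
\cite{Thomassen2018} on cycles in cubic graphs whose vertex set splits into
two induced matchings.

We prove a stronger statement from first principles.

\begin{theorem}\label{thm:main}
For distinct vertices $x,y$ of a $2$-connected cubic graph $G$, every longest
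$(x,y)$-path has a chord that is not incident with $x$.
\end{theorem}

The first part of the next corollary contains Theorem~\ref{thm:liliu} and the
$3$-connected result of \cite{LiLiu2024}. As no cubic graph is $4$-connected,
it also confirms Conjecture~\ref{conj:zhan} for all cubic graphs. The second
part was obtained in \cite{LiLiu2024} for $3$-connected cubic graphs. The
graph $K_4$ shows that both parts are sharp.

\begin{corollary}\label{cor:two}
The following hold in every $2$-connected cubic graph.
\begin{itemize}
\item[$(1)$] For distinct vertices $x,y$, every longest $(x,y)$-path $P$ has
at least two internal $P$-bound vertices.
\item[$(2)$] Every longest cycle has at least two chords.
\end{itemize}
\end{corollary}

\begin{proof}[\bf Proof of Corollary~\ref{cor:two} from Theorem~\ref{thm:main}]
(1) An internal vertex of $P$ lies on at most one chord, and it is $P$-bound
if it lies on one. So we are done if some chord has both ends in $P^*$.
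Otherwise Theorem~\ref{thm:main} gives a chord from $y$ to $P^*$ and, with $x$
and $y$ exchanged, a chord from $x$ to $P^*$. Their ends in $P^*$ are distinct
and $P$-bound.

(2) Let $x$ be any vertex of a longest cycle $C$, and let $xy\in E(C)$. Then
$C-xy$ is a longest $(x,y)$-path, so $C$ has a chord not incident with $x$.
Repeating this with $x$ an end of that chord gives a second one.
\end{proof}

The overall plan of our proof is Thomassen's
\cite{Thomassen1997,Thomassen2018}: contract the components outside the path
onto an independent set, find a second path by parity, and compare lengths.
Choosing the second path as close as possible to the first also goes back to
\cite{Thomassen1997}, and the contraction of components onto $x$ or $y$ is
taken from \cite{LiLiu2024}. There are three simplifications. The independent
set comes from counting the solutions of one system of equations over
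$\mathbb F_2$, with no coloring theorem. The lollipop argument is a single
double count, with no condition on the vertices of even degree. Finally, the
case where the two paths have equal length is settled by using that same count
once more, so the theorem on matchings is not needed.

Section~\ref{sec:prelim} contains the two parity lemmas, and
Section~\ref{sec:proof} derives Theorem~\ref{thm:main} from them.

\section{Preliminaries}\label{sec:prelim}

The first lemma is a known consequence of the cycle-plus-triangles theorem
\cite{FS1992}; see \cite{AM2017} for related results proved topologically.
We prove it directly. The parity statement in the proof is a variant of one
due to Fleischner and Stiebitz, in the form given by Petrov
\cite{Petrov2017}. We obtain it by the Chevalley--Warning argument, which
Ulyanov \cite{Ulyanov2026} used for a similar count in work on Sabidussi's
compatibility conjecture. The degree bound leaves room for one extra linear
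equation, and this lets us keep the chosen vertices away from both ends of the
path.

\begin{lemma}\label{lem:roots}
Let $P$ be an $(x,y)$-path with $P^*\ne\emptyset$, and let $T_1,\ldots,T_k$ be
pairwise disjoint $3$-element subsets of $P^*$. Then there are vertices
$r_i\in T_i$ such that $\{x,y,r_1,\ldots,r_k\}$ is independent in $P$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:roots}]
Order $V(P)$ from $x$ to $y$, and let $u$ be the successor of $x$. For
$J\subseteq[k]$ put $T_J=\bigcup_{i\in J}T_i$. Call a set
$S\subseteq T_{[k]}\setminus\{u\}$ \emph{balanced} if each $S\cap T_i$ either
is empty or consists of two vertices with an even number of vertices of $S$
between them. Let $n(J)$ be the number of balanced sets that meet $T_i$
exactly when $i\in J$. We show by induction on $|J|$ that $n(J)$ is odd.
Clearly $n(\emptyset)=1$.

Let $J\ne\emptyset$. Represent a set $S\subseteq T_J$ by its characteristic
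vector $\xi\in\mathbb F_2^{T_J}$, and for $i\in J$ define
\[
\ell_i=\sum_{z\in T_i}\xi_z,
\qquad
q_i=\sum_{z\in T_i}\ \sum_{\substack{w\in T_J\setminus T_i\\ w<z}}\xi_z\xi_w .
\]
If $S\cap T_i$ consists of two vertices, then $q_i$ counts modulo $2$ the
vertices of $S$ between them. Hence $S$ is balanced if and only if
$\ell_i=q_i=0$ for all $i\in J$ and, in case $u\in T_J$, also $\xi_u=0$. Since
$\sum_i q_i=\sum_{i<j}\ell_i\ell_j$, one of the equations $q_i=0$ can be
dropped. The degrees of the remaining equations $f=0$ add up to at most
\[
|J|+2(|J|-1)+1<3|J|.
\]
So every monomial of $\prod_f(1+f)$ misses one of the $3|J|$ variables, and
therefore sums to zero over $\mathbb F_2^{T_J}$. This product is the indicator
function of the solutions, so their number $\sum_{K\subseteq J}n(K)$ is even.
The set $J$ has an odd number of proper subsets $K$, and $n(K)$ is odd for
each of them. Thus $n(J)$ is odd.

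In particular, some balanced set $\{s_1<\cdots<s_{2k}\}$ meets every $T_i$.
Its two vertices in $T_i$ have indices of opposite parity; let $r_i$ be the
one with odd index. Then $\{x,y,r_1,\ldots,r_k\}$ consists of every second
term of
\[
x<u<s_1<s_2<\cdots<s_{2k}<y,
\]
and so it is independent in $P$.
\end{proof}

The second lemma is a path version of a theorem of Cameron and Thomassen
\cite{CT2020}. We prove it by a double count, using the path rotation from
Thomason's lollipop method \cite{Thomason1978}.

\begin{lemma}\label{lem:parity}
Let $x,y$ be distinct vertices of a graph $F$, and let $O$ be the set of
vertices other than $x,y$ that have odd degree in $F$. If $O\ne\emptyset$,
then the number of $(x,y)$-paths containing $O$ is even.
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:parity}]
Let $\mathcal Q$ be the set of paths in $F-y$ that start at $x$ and contain
$O$. Each of them has at least one edge. Let $\mathcal Q_0$ consist of those
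whose last vertex is not in $O$. We count the pairs $(Q,e)$ in which
$Q=z_0z_1\ldots z_m\in\mathcal Q$, with $z_0=x$, and $e=z_mz$ is an edge of
$F$ not in $Q$. The path $Q$ occurs in $d_F(z_m)-1$ pairs, so the number of
pairs has the same parity as $|\mathcal Q_0|$. The pairs are of three kinds.
\begin{itemize}
\item[(i)] $z\notin V(Q)\cup\{y\}$. Then $Q+e\in\mathcal Q_0$, and each member
of $\mathcal Q_0$ arises exactly once in this way.
\item[(ii)] $z=z_i$ for some $i\le m-2$. These pairs are even in number,
because
\[
(Q,e)\longmapsto(z_0\ldots z_iz_mz_{m-1}\ldots z_{i+1},\ z_{i+1}z_i)
\]
is an involution on them with no fixed point.
\item[(iii)] $z=y$. Then $Q+e$ is an $(x,y)$-path containing $O$, and each
such path arises exactly once.
\end{itemize}
It follows that the number of pairs of kind (iii) is even.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Throughout this section, $G$ is a $2$-connected cubic graph and $P$ is a
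longest $(x,y)$-path in $G$. Let $u$ be the successor of $x$ on $P$. For a
component $H$ of $G-V(P)$, let $N(H)$ be the set of vertices of $P$ with a
neighbor in $H$. By $2$-connectivity, $u\ne y$ and $|N(H)|\ge2$. Each $N(H)$
is independent in $P$, since otherwise a detour through $H$ would lengthen
$P$. Call $H$ \emph{thin} if $|N(H)|=2$ and $N(H)\subseteq P^*$. We use the
following fact, as do the earlier proofs.

\begin{observation}\label{obs:thin}
If $H$ is thin, then every path through $H$ between the two vertices of $N(H)$
contains at least two vertices of $H$.
\end{observation}

\begin{proof}[\bf Proof of Observation~\ref{obs:thin}]
Exactly two edges leave $H$. If they had a common end $h$ in $H$, then the
third neighbor of $h$ would lie in $H$, and $h$ would be a cut vertex of $G$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Assume that every chord of $P$ is incident with $x$.

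We give each non-thin component $H$ of $G-V(P)$ a \emph{root} $r(H)\in N(H)$.
If $N(H)$ meets $\{x,y\}$, take the root in $\{x,y\}$. For the other non-thin
components, the sets $N(H)$ lie in $P^*$, have size at least three, and are
pairwise disjoint because $G$ is cubic. By Lemma~\ref{lem:roots}, their roots
can be chosen so that
\[
R=\{x,y\}\cup\{r(H): H\text{ is not thin}\}
\]
is independent in $P$. Form a graph $F$ from $P$ by adding the following
edges, called \emph{links}:
\begin{itemize}
\item for each thin $H$, an edge joining the two vertices of $N(H)$;
\item for each non-thin $H$, the edges $r(H)z$ with $z\in N(H)\setminus R$;
\item the chords of $P$ from $x$ to $P^*$.
\end{itemize}
Put $U=V(P)\setminus R$, and note that $u\in U$. Every link has an end in $U$,
every vertex of $U$ lies on exactly one link, and no link joins consecutive
vertices of $P$. Thus $F$ is simple, and all vertices of $U$ have degree $3$
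in $F$.

Since $P$ contains every vertex of $F$, Lemma~\ref{lem:parity} gives an
$(x,y)$-path $Q\ne P$ in $F$ that contains $U$. Choose such a path $Q$ with as
few links as possible. As $Q$ omits exactly one edge of $F$ at each vertex of
$U$, we have:
\begin{equation}\label{eq:local}
\text{if $Q$ omits an edge of $P$ at $z\in U$, then it uses the other one and
the link at $z$.}
\end{equation}
Let $I$ be the set of vertices of $R$ that lie on a link of $Q$.

\begin{claim}\label{cl:tight}
Every link of $Q$ has an end in $I$, no edge of $P$ incident with $I$ belongs
to $Q$, and $y\notin I$.
\end{claim}

The links of a non-thin component all meet at its root, so $Q$ uses at most
two of them. Among the non-thin components with root other than $x$, suppose
that $a$ supply exactly one link to $Q$ and $b$ supply two. Let $t$ be the
number of thin components whose link is in $Q$. Put $\varepsilon=1$ if the
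edge of $Q$ at $x$ is a link, and $\varepsilon=0$ otherwise. Then exactly
$a+2b+2t+\varepsilon$ vertices of $U$ have their link in $Q$.

If a component $H$ supplies links to $Q$, these links form a subpath of $Q$.
Replace it by a path with the same ends whose interior is nonempty and lies in
$H$. Doing so for all such $H$ turns $Q$ into an $(x,y)$-path $\widehat Q$ of
$G$. By Observation~\ref{obs:thin}, $\widehat Q$ has at least $a+b+2t$
vertices outside $P$. Let $L=V(P)\setminus V(\widehat Q)$, a subset of
$R\setminus\{x,y\}$. Since $P$ is longest,
\begin{equation}\label{eq:gain}
a+b+2t\le |L|.
\end{equation}
On the other hand, $Q$ omits both edges of $P$ at each vertex of $L$, and it
omits $xu$ if $\varepsilon=1$. As $R$ is independent in $P$, these are
$2|L|+\varepsilon$ different edges, each with an end in $U$. By
\eqref{eq:local}, those ends are distinct and have their links in $Q$. Hence
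\begin{equation}\label{eq:loss}
2|L|+\varepsilon\le a+2b+2t+\varepsilon .
\end{equation}
Together, \eqref{eq:gain} and \eqref{eq:loss} force $a=t=0$. Since $t=0$,
every link of $Q$ has an end in $I$. Since $a=0$, the edge of $Q$ at $y$ is
not a link, and each vertex of $I\setminus\{x\}$ lies on two links of $Q$.
Finally, if $x\in I$, then the only edge of $Q$ at $x$ is a link.
Claim~\ref{cl:tight} follows.

\medskip
The path $Q\ne P$ contains a link, so $I\ne\emptyset$. Let $Z\subseteq U$ be
the set of vertices that are consecutive on $P$ with a vertex of $I$. By
Claim~\ref{cl:tight} and \eqref{eq:local}, the link at each vertex of $Z$
belongs to $Q$ and has its other end in $I$. In particular $I\ne\{x\}$,
because no link joins $u$ to $x$. So $I$ contains an internal vertex of $P$,
and $|Z|\ge2$.

Let $w\in Z$ be the successor on $P$ of the last vertex of $I$. Let $F'$
consist of $P$ and the links at the vertices of $Z\setminus\{w\}$. These
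vertices have degree $3$ in $F'$, so Lemma~\ref{lem:parity} gives an
$(x,y)$-path $Q'\ne P$ in $F'$ that contains $Z\setminus\{w\}$. No link of
$F'$ meets $P[w,y]$, so $Q'$ contains $w$ as well.

\begin{claim}\label{cl:cover}
The path $Q'$ contains every vertex of $P-I$.
\end{claim}

Put $m=|I\setminus\{x\}|+1$. The graph $F'-I=P-I$ has exactly $m$ components.
Each is a path whose ends lie in $Z\cup\{x,y\}$, and hence on $Q'$. The
subgraph $Q'-I$ of $P-I$ has at most $m$ components. Therefore each component
of $P-I$ contains exactly one component of $Q'-I$. The latter is connected and
contains both ends of the former, so the two are equal.
Claim~\ref{cl:cover} follows.

\medskip
Thus $Q'\ne P$ is an $(x,y)$-path in $F$ containing $U$. All its links belong
to $Q$, and it avoids the link at $w$, which $Q$ uses. So $Q'$ has fewer links
than $Q$, contrary to the choice of $Q$.
\end{proof}

\end{document}
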